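# Non-Abelian Superstrata from Hitchin Systems in Three Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The $(1,m,n)$ superstrata lie in a consistent truncation of six-dimensional supergravity to an $SO(4)$ gauged supergravity in three dimensions. We determine all timelike supersymmetric solutions of this theory, with no restriction on the gauge fields and no assumption of rotational symmetry. They are governed by Hitchin's equations, and reduce to one $2\times2$ matrix equation with holomorphic coefficients together with its linearization. We use this to construct smooth, stably causal, asymptotically AdS$_3$ superstrata that depend on six holomorphic functions. Two are the $(1,m,n)$ waves, which may have any amplitude allowed by regularity. The other four carry metric and gauge-field waves, and are arbitrary but small. We also obtain multi-mode elliptical superstrata in closed form at finite amplitude, with a sharp bound for the absence of closed timelike curves.

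## 1 Introduction

Superstrata are smooth, horizonless geometries with the charges of the D1-D5-P black hole [2, 3]. They can be built because the six-dimensional BPS equations become linear once a four-dimensional base and a fibration vector have been chosen [4]. Over a flat base one can superpose modes into holomorphic waves of arbitrary shape [5]. Waves carried by the base itself obey non-linear equations, and were first found perturbatively [6].

Mayerson, Walker and Warner [1], building on [7], showed that a sector of the six-dimensional theory truncates consistently to three dimensions. They constructed the $(1,m,n)$ superstrata in this truncation. These depend on two holomorphic functions and have a flat base. They asked whether the BPS system remains solvable when all the non-abelian gauge fields are turned on.

The supersymmetry conditions were worked out in [8]. Ganchev, Houppe and Warner then found elliptical and purely NS superstrata [9, 10], by solving the BPS equations for $U(1)^2$ gauge fields and functions of the radius alone. Further solutions, and the "special locus" of [9], were studied in [11, 12]. The elliptical superstrata of [9–11] have one Fourier mode in each field, and [11] left the complete BPS analysis open even within its rotationally symmetric Ansatz.

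Here we remove both the abelian and the rotational restriction. There are three results.

1. Every timelike BPS solution is given locally by one matrix equation, (3.6), and every positive solution of that equation gives a BPS solution.
2. Every regular $(1,m,n)$ superstratum belongs to a family of smooth, causal solutions with four more free holomorphic functions.
3. The special-locus superstrata extend in closed form to an arbitrary holomorphic wave, with a sharp causality bound.

Several ingredients have antecedents. Hitchin's equations [13] arise for self-dual Chern-Simons solitons in flat space [14], and Chern-Simons vortices in supergravity were studied in [15]. Liouville and Toda systems govern timelike solutions of ungauged half-maximal supergravity [16]. The radial equations of [10] already split into a non-linear layer followed by linear ones, and our system extends that structure.

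### Paper overview

Section 2 rewrites the supergravity using a nilpotent parameter. Section 3 gives the BPS system and reduces it to the matrix equation. Section 4 presents the new superstrata, and Section 5 contains final comments. The equations of motion are verified in Appendix A and the supersymmetry analysis is in Appendix B. Existence, regularity and causality are proved in Appendix C.

## 2 The three-dimensional gauged supergravity

We use the Chern-Simons form of the theory, given in Section 2 of [1], with $g_0=1$, $\alpha=\gamma_0=\frac12$ and $\varepsilon=-1$. The fields are the metric, an $SO(4)$ connection $\mathcal A=-2\widetilde A$, auxiliary vectors $B^{AB}$, a positive symmetric matrix $m_{AB}$, and scalars $\chi_A$.

We allow $q$ copies of $\chi_A$, so that $\chi$ is a $4\times q$ matrix. The theory of [1] has $q=1$, and then each solution below uplifts to six dimensions through the formulae of [1].

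### 2.1 The gauge couplings

Let $s$ be a real parameter with $s^2=0$, and write
$$\hat a=a+s\,\dot a,\qquad \langle\hat a\rangle\equiv a+\dot a .$$
A dot always denotes the coefficient of $s$.

A vector of $SO(4,4+q)$ is a pair $X=(\hat x,y)$, with $x,\dot x\in\mathbb R^4$ and $y\in\mathbb R^q$. The invariant metric and the embedding tensor are
$$\eta(X,X')=\langle\hat x\cdot\hat x'\rangle-y\cdot y',\qquad 
\theta(X_1,\dots,X_4)=\langle\det(\hat x_1,\dots,\hat x_4)\rangle. \tag{2.1}$$

The gauge algebra $\mathfrak g$ of $SO(4)\ltimes\mathbb T^6$ is $so(4)$ with coefficients in $\mathbb R[s]$. It acts on $\hat x$, and its connection is $\hat{\mathcal A}=\mathcal A+\frac12 sB$. Let $\star$ be the Hodge dual on $so(4)$, and set $(x\wedge x')^{AB}=x^Ax'^B-x^Bx'^A$. Define
$$(\xi,\xi')=\big\langle\tfrac14\epsilon_{ABCD}\,\xi^{AB}\xi'^{CD}\big\rangle,\qquad \Theta(X\wedge X')=\star(\hat x\wedge\hat x')\in\mathfrak g .$$
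It follows directly that
$$\big(\Theta(X\wedge X'),\xi\big)=\eta(X,\xi X'),\qquad \eta\big(U,\Theta(X\wedge X')U'\big)=\theta(U,U',X,X'). \tag{2.2}$$

### 2.2 The scalars and the action

The scalars specify a positive 4-plane. In terms of $p=x+2\dot x$, this plane is
$$p=Mx,\qquad y=\tfrac1{\sqrt2}\chi^Tx,\qquad M=m+\tfrac12\chi\chi^T+b ,\tag{2.3}$$
where the antisymmetric matrix $b$ is pure gauge under $\mathbb T^6$. On this plane $\eta(X,X)=x\cdot mx$.

Let $e_I$ be an oriented orthonormal frame of the plane, and $e_r$ a frame of its complement. Define $(De_I)^\perp=P^{Ir}e_r$ and $w=\theta(e_1,e_2,e_3,e_4)$. Let $w^{Ir}$ be the variation of $w$ under $\delta e_I=e_r$. The action is
$$4\mathcal L=\big(R-P^{Ir}_\mu P^{\mu\,Ir}-w^{Ir}w^{Ir}+2w^2\big)\,\mathrm{vol}_3-\big(\hat{\mathcal A},\,d\hat{\mathcal A}+\tfrac23\hat{\mathcal A}\wedge\hat{\mathcal A}\big). \tag{2.4}$$

To compare with [1], note that normal vectors have $p'=-M^Tx'+\sqrt2\chi y'$ and norm $-x'\cdot mx'-|y'-\chi^Tx'/\sqrt2|^2$. In the gauge $b=0$ this gives
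$$P^2=\tfrac14\mathrm{tr}(m^{-1}\mathcal Dm)^2+\tfrac12m^{AB}\,\mathcal D\chi_A\cdot\mathcal D\chi_B+\tfrac14m^{AC}m^{BD}C_{AB}C_{CD},$$
with $C=B+\frac12(\mathcal D\chi\,\chi^T-\chi\,\mathcal D\chi^T)$. Also $w=\frac12(\det m)^{-1/2}(\mathrm{tr}\,M-2)$, so that
$$w^{Ir}w^{Ir}-2w^2=(\det m)^{-1}\Big[2\big(1-\tfrac14\mathrm{tr}\chi\chi^T\big)^2+\mathrm{tr}\,m^2+\tfrac12\mathrm{tr}(m\chi\chi^T)-\tfrac12(\mathrm{tr}\,m)^2\Big].$$
These are the kinetic terms and potential of [1].

Expanding the last term of (2.4) in $s$ gives the $SO(4)$ Chern-Simons term and the $B\wedge F$ term of [1], with the correct relative coefficient. Their overall sign is a choice of orientation.

## 3 The BPS system

### 3.1 Hitchin's equations

Let $z$ be a complex coordinate on a surface, and let $D=d+\hat{\mathsf a}$ be a $\mathfrak g$-connection on it. Take two complex vectors $Z_a=(\hat x_a,y_a)$, $a=1,2$. Their real and imaginary parts will span the plane (2.3). Define
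$$H_{ab}=\eta(Z_a,\bar Z_b),\qquad \Phi=\Theta(Z_1\wedge Z_2),\qquad \Lambda=-i\,(H^{-1})_{ba}\,\Theta(Z_a\wedge\bar Z_b).$$
We require $H>0$, and choose the orientation $\det(x_1,x_2,\bar x_1,\bar x_2)>0$.

The BPS equations are
$$\eta(Z_a,Z_b)=0,\qquad D_{\bar z}Z_a=0,\qquad \eta(D_zZ_a,Z_b)=0, \tag{3.1}$$
$$[D_z,D_{\bar z}]=[\Phi,\bar\Phi]. \tag{3.2}$$
The metric and gauge fields are then
$$ds_3^2=-(dt+k)^2+\det H\,|dz|^2,\qquad dk=i(\Phi,\bar\Phi)\,dz\wedge d\bar z,\qquad \hat{\mathcal A}=\hat{\mathsf a}+\Lambda\,(dt+k). \tag{3.3}$$

Appendix A shows that (3.1)–(3.3) imply all the equations of motion. Appendix B shows that these solutions preserve four supersymmetries. It also shows that every solution whose Killing spinor has a timelike bilinear is locally of this form.

Since $D_{\bar z}\Phi=0$, equation (3.2) is Hitchin's equation for $\mathfrak g$. At order $s^0$ it splits into two $SU(2)$ systems, for the self-dual and anti-self-dual parts $\Phi_\pm$. Each describes a harmonic map to hyperbolic 3-space [13, 17].

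The two maps have the same Hopf differential, because $x_1\wedge x_2$ is a simple bivector. The orientation condition says that $|\Phi_+|>|\Phi_-|$. Similar dominated pairs of harmonic maps, into the hyperbolic plane, appear in [18].

### 3.2 Reduction to one matrix equation

Introduce the gauge-invariant $2\times2$ matrices
$$\hat G_{ab}=\hat x_a\cdot\bar{\hat x}_b,\qquad \hat S_{ab}=\hat x_a\cdot\hat x_b,\qquad \hat T_{ab}=D_z\hat x_a\cdot\hat x_b ,$$
and the Gram matrix of $(\hat x_a,\bar{\hat x}_a)$,
$$\hat{\mathbb G}=\begin{pmatrix}\hat G&\hat S\\ \bar{\hat S}&\bar{\hat G}\end{pmatrix}.$$
Regard $y$ as a $2\times q$ matrix. Holomorphy in (3.1) makes $y$ and $\hat S$ holomorphic. The other two conditions in (3.1) read
$$\hat S=S+s\,(yy^T-S),\qquad \hat T=T+s\,(y'y^T-T). \tag{3.4}$$

The next steps hold over $\mathbb R[s]$, so we drop the hats. The connection is determined by
$$D_{\bar z}x_a=0,\qquad D_zx=(\partial G,\;T)\,\mathbb G^{-1}\binom{x}{\bar x}, \tag{3.5}$$
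together with the complex conjugate equations. It preserves the dot product precisely when $\bar\partial S=0$ and $T+T^T=S'$.

Its curvature $F=[D_z,D_{\bar z}]$ obeys $Fx_a=-D_{\bar z}D_zx_a$. Hence
$$x_b\cdot Fx_a=-\bar\partial T_{ab},\qquad \bar x_b\cdot Fx_a=-\partial\bar\partial G_{ab}+D_zx_a\cdot\overline{D_zx_b}.$$

Put $\zeta=x_1\wedge x_2$, so that $[\Phi,\bar\Phi]=[\zeta,\bar\zeta]$. We have $\zeta x_a=\epsilon^{cd}x_cS_{da}$ and $\bar\zeta x_a=\epsilon^{cd}\bar x_cG_{ad}$. Using $\epsilon^TG\epsilon=\mathrm{adj}\,\bar G$, where adj denotes the adjugate, one finds
$$x_b\cdot[\zeta,\bar\zeta]x_a=0,\qquad \bar x_b\cdot[\zeta,\bar\zeta]x_a=\big(-\det G\;G+S\,\mathrm{adj}(\bar G)\,\bar S\big)_{ab}.$$

Therefore (3.2) holds if and only if $\hat T$ is holomorphic and
$$\boxed{\;\partial\bar\partial\hat G=(\partial\hat G,\hat T)\,\hat{\mathbb G}^{-1}(\partial\hat G,\hat T)^\dagger+\det\hat G\;\hat G-\hat S\,\mathrm{adj}(\bar{\hat G})\,\bar{\hat S}\;} \tag{3.6}$$

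Conversely, take a solution of (3.6) with $\mathbb G>0$. Let $o_1=(1,i,0,0)/\sqrt2$ and $o_2=(0,0,1,i)/\sqrt2$, and set
$$\binom{\hat x}{\bar{\hat x}}=\hat{\mathbb G}^{1/2}\binom{o}{\bar o}.\tag{3.7}$$
Then (3.5) defines a real connection that satisfies (3.1) and (3.2).

### 3.3 The BPS solutions: summary and comments

**Result 1.** *The timelike BPS solutions are locally given by the following data.*

- *A holomorphic symmetric $2\times2$ matrix $S$, a holomorphic function $\varpi$ defining $T=\frac12S'+\varpi\,\epsilon$, and a holomorphic $2\times q$ matrix $y$.*
- *A Hermitian solution $\hat G$ of (3.4) and (3.6), with $\mathbb G>0$ and $H=G+\dot G-yy^\dagger>0$.*

*With $x_a$ and $\mathsf a$ the $s^0$ parts of (3.7) and (3.5), the fields are*
$$\begin{gathered}
ds_3^2=-(dt+k)^2+\det H\,|dz|^2,\qquad dk=i\,\big\langle(\det\hat{\mathbb G})^{1/2}\big\rangle\,dz\wedge d\bar z,\\
x_a\cdot m\bar x_b=H_{ab},\qquad x_a\cdot mx_b=0,\qquad \chi^Tx_a=\sqrt2\,y_a,\\
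\mathcal A=\mathsf a-i\,(H^{-1})_{ba}\star(x_a\wedge\bar x_b)\,(dt+k).
\end{gathered}\tag{3.8}$$

The $s^0$ part of (3.6) is the only non-linear equation, and it does not involve $y$. The $s^1$ part is its linearization. Thus, if $G[S,T]$ is a differentiable family of solutions, $\dot G$ can be taken to be its derivative in the direction
$$(\dot S,\dot T)=(yy^T-S,\;y'y^T-T). \tag{3.9}$$

## 4 Superstrata in three dimensions

### 4.1 The holomorphic functions

Let $z=re^{i\psi}$ range over the unit disc, and put $\rho=1-r^2$ and $\lambda=1/\rho$. A prime denotes $d/dz$, and $\langle\!\langle\cdot\rangle\!\rangle$ denotes the average over the unit circle.

For $S=T=0$, equation (3.6) is solved by $\hat G=\lambda\mathbb 1$. This gives
$$H=\lambda\mathbb 1-yy^\dagger,\qquad k=k_0\equiv\lambda r^2\,d\psi .$$
For $q=1$ these are the $(1,m,n)$ superstrata. The coordinate $z$ is called $\xi$ in [1], and $(y_1,y_2)$ is $g_0^2R_y(F_0,F_1)/\sqrt2$ up to phases. The regularity constraint of [1] becomes
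$$\ell\equiv1-\langle\!\langle\,|y|^2\rangle\!\rangle=a^2R_y^2g_0^4>0,\qquad |y|^2\equiv\mathrm{tr}\,yy^\dagger. \tag{4.1}$$

The three functions in $S$ generalize the elliptical deformation. The function $\varpi$ turns on off-diagonal components of the self-dual $SU(2)$ connection. When $S=0$ one can take $G=e^f\mathbb 1$, and (3.6) becomes
$$\partial\bar\partial f=e^{2f}+|\varpi|^2e^{-2f},$$
which is the Gauss equation for a minimal surface in hyperbolic 3-space.

### 4.2 The non-abelian superstrata

**Result 2.** *Let $y$ be holomorphic on the closed disc, with $\ell>0$. There is a $\delta_0>0$ with the following property. For all holomorphic $S$ and $\varpi$ with $\sup(|S|+|T|)<\delta_0$, equation (3.6) has a solution with $\rho\hat G\to\mathbb 1$ at $r=1$. The fields (3.8) are smooth on $\mathbb R\times\{r<1\}$ and admit a global time function. As $r\to1$, the connection $\mathcal A$ is bounded in the coordinates $(t,z)$, and*
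$$\begin{gathered}
m=\mathbb 1+O(\rho),\qquad \chi=O(\rho^{1/2}),\\
\det H=\lambda^2-\lambda|y|^2+O(\lambda^{1/2}),\qquad k=k_0+O(1)\,d\psi .
\end{gathered}\tag{4.2}$$

The proof is in Appendices C.1 and C.2.

The fall-offs of $m$ and $\chi$ are the normalizable ones for dimensions two and one. The metric is asymptotically AdS$_3$, with a boundary metric of the form $-2\,dt\,d\psi+\ell(\psi)\,d\psi^2$.

For $q=1$, the uplift of [1] is a warped $S^3$ fibration that is smooth wherever $m>0$. The same time function works in six dimensions, so the uplift is also smooth and stably causal.

The family has $4+2q$ free holomorphic functions, and these are not gauge artefacts. Given the Killing spinor, $z$ is fixed up to a Möbius transformation. The condition $\rho G\to\mathbb 1$ then fixes the frame $Z_a$ up to a constant $U(2)$ rotation, by the maximum principle. So $(S,\varpi,y)$ can be recovered from the solution, up to finitely many parameters.

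### 4.3 The solutions in the $U(1)^2$ truncation

In the abelian sector the elliptical wave need not be small. Let $g(z)$ and $y\equiv y_1(z)\in\mathbb C^q$ be holomorphic on the closed disc, with $|g|<1$ there. Set $y_2=0$ and $\kappa=1/(1-|g|^2)$. Take
$$\hat x_1=\sqrt{\lambda/\hat c}\;o_1+\hat W\sqrt{\hat c/\lambda}\;\bar o_1,\qquad \hat x_2=\sqrt{\lambda\hat c}\;o_2,$$
where
$$\hat W=g'+s\big(\tfrac12y\cdot y-g'\big),\qquad \hat c=\kappa\,(1+s\,n),$$
and $n$ is a real function. Then $\hat S=\mathrm{diag}(2\hat W,0)$ and $\hat T=\mathrm{diag}(\hat W',0)$, which satisfy (3.4).

The curvature has eigenvalues $-\partial\bar\partial\log(\lambda/\hat c)$ on $o_1$ and $-\partial\bar\partial\log(\lambda\hat c)$ on $o_2$. The corresponding eigenvalues of $[\Phi,\bar\Phi]$ are $-\lambda^2\pm|\hat W|^2\hat c^2$. So (3.2) reduces to $\partial\bar\partial\log\hat c=|\hat W|^2\hat c^2$.

The $s^0$ part of this equation holds identically. The $s^1$ part is
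$$\big(\partial\bar\partial-2\kappa^2|g'|^2\big)n=\kappa^2\big[\mathrm{Re}(\bar g'\,y\cdot y)-2|g'|^2\big]. \tag{4.3}$$
Requiring $m\to\mathbb 1$ imposes $n=0$ at $r=1$. This Dirichlet problem has a unique smooth solution. The matrix $H$ is diagonal, and
$$\begin{gathered}
H_{11}=(1-n)\Big(\frac\lambda\kappa-\frac\kappa\lambda|g'|^2\Big)+\frac\kappa\lambda\mathrm{Re}(\bar g'\,y\cdot y)-|y|^2,\qquad H_{22}=(1+n)\lambda\kappa,\\
k=\mathrm{Im}(\partial K\,dz),\qquad K=\log(\lambda/\kappa)-n .
\end{gathered}\tag{4.4}$$

**Purely NS superstrata.** For $y=0$, the maximum principle gives $0\le n<1$, and the Schwarz–Pick lemma gives $\kappa|g'|<\lambda$. Hence $H>0$, and the solution is smooth for every $g$.

If $g$ is a finite Blaschke product multiplied by $\gamma\in(0,1)$, then (4.3) is solved by
$$n=1-\frac{1-\gamma^2}{1+\gamma^2}\;\frac{1+|g|^2}{1-|g|^2}.$$
The case $g\propto z^N$ lies in the rotationally symmetric sector solved in [10].[^1]

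**The special locus.** If $g'=\frac12y\cdot y$, then $n=0$ and every field is explicit. The vectors $B$ vanish, which is the characterization of the special locus found in [12].

**Result 3.** *Let $g=\frac12\int_0^zy\cdot y\,dz$, and suppose $|g|<1$ on the closed disc. The metric is*
$$ds_3^2=-\Big(dt+\mathrm{Im}\big[(\lambda\bar z-\kappa\bar gg')\,dz\big]\Big)^2+\big(\lambda^2+\kappa^2|g'|^2-\lambda\kappa|y|^2\big)|dz|^2. \tag{4.5}$$
*Define*
$$\ell=1-\langle\!\langle\nu\rangle\!\rangle,\qquad \nu=\frac{|y|^2-2\,\mathrm{Re}(z\bar gg')}{1-|g|^2}. \tag{4.6}$$
*If $\ell>0$, the solution is smooth and stably causal everywhere. If $\ell<0$, it has closed timelike curves.*

The proof is in Appendix C.3.

As a check, take $q=1$ and $y=\sqrt{2(2p+1)}\,\gamma z^p$, so that $g=\gamma^2z^{2p+1}$. Then (4.5) is the metric of the single-mode solution (2.62) of [10]. The condition $\ell>0$ becomes $\gamma^2<1/(4p+1)$, which is the strict form of the bound (2.64) of [10].

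[^1]: Ref. [19] reports that AdS$_3$ is the only timelike solution of the abelian $q=0$ model. This disagrees with [10] and with the solutions here. The supersymmetry variations used in [19] differ from those of [8], in that the field strengths appear without scalar prefactors.

## 5 Final comments

The question raised in [1] has a definite answer. With all gauge fields turned on, the BPS system has one non-linear layer, which is a pair of Hitchin systems. The remaining layer is the linearization of the first. The $(1,m,n)$ superstrata are the case in which one harmonic map is totally geodesic and the other is constant.

The results have limits. Result 2 assumes that $S$ and $\varpi$ are small, and we have not determined how far the non-abelian family extends. We have not found the causality bound for large, purely NS waves. Solutions with only null Killing spinors are not covered.

It would also be useful to extract the six-dimensional base geometries, and to identify the CFT states dual to $S$ and $\varpi$.

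## Appendix A. Three-dimensional equations of motion

We show that the action, reduced along $t$, is stationary on (3.1)–(3.3).

The general $t$-independent configuration is
$$ds_3^2=-N^2(dt+k)^2+h,\qquad \hat{\mathcal A}=\hat{\mathsf a}+\Psi\,(dt+k).$$
Write $h=e^{2\sigma}|dz|^2$, $f=*dk$ and $F=*(d\hat{\mathsf a}+\hat{\mathsf a}\wedge\hat{\mathsf a})$, where $*$ is the Hodge dual of $h$. For $\xi\in\mathfrak g$, define $(\xi e_I)^\perp=\xi^{Ir}e_r$.

Take the orientation $(dt+k)\wedge\mathrm{vol}_h$. Up to total derivatives, (2.4) reduces to $L\,\mathrm{vol}_h$, with
$$L=NR_h+\tfrac12N^3f^2-N|P|^2+N^{-1}\Psi^{Ir}\Psi^{Ir}-N(w^{Ir}w^{Ir}-2w^2)-2(\Psi,F)-f(\Psi,\Psi). \tag{A.1}$$
Here $P$ is built from $\hat{\mathsf a}$. The Euler–Lagrange equations of (A.1) are the full field equations for $t$-independent fields.

Put
$$E_1=\frac{e_1+ie_2}{\sqrt2},\qquad E_2=\frac{e_3+ie_4}{\sqrt2},\qquad \Lambda=-i\,\Theta(E_a\wedge\bar E_a),\qquad \Phi_E=\Theta(E_1\wedge E_2).$$
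On a solution we take $E=H^{-1/2}Z$, and we extend the frame smoothly to nearby configurations. We need three identities.

**First**, (2.2) gives
$$(\Lambda,\Lambda)=2w,\qquad (\Lambda^{1r},\Lambda^{2r},\Lambda^{3r},\Lambda^{4r})=(-w^{2r},w^{1r},-w^{4r},w^{3r}), \tag{A.2}$$
and $\eta(\bar E_a,\xi E_a)=-i(\Lambda,\xi)$.

**Second**, define $iQ=\eta(\bar E_a,DE_a)$, $\varrho=\eta(E_1,DE_2)$ and $P_a=(DE_a)^\perp$. Differentiating $Q$ gives
$$*dQ=-(\Lambda,F)-2e^{-2\sigma}\big(|P_{az}|^2-|P_{a\bar z}|^2\big)-2i*(\bar\varrho\wedge\varrho).$$
Since $|P|^2=4e^{-2\sigma}(|P_{az}|^2+|P_{a\bar z}|^2)$, it follows that
$$-|P|^2-2(\Lambda,F)=2*dQ-8e^{-2\sigma}|P_{a\bar z}|^2+4i*(\bar\varrho\wedge\varrho). \tag{A.3}$$

**Third**, (2.2) gives, for any $\xi\in\mathfrak g$,
$$\Lambda^{Ir}\xi^{Ir}=i\,\theta\big(E_1,E_2,(\xi\bar E_1)^\perp,\bar E_2\big)+i\,\theta\big(E_1,E_2,\bar E_1,(\xi\bar E_2)^\perp\big)+\text{c.c.}$$
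Removing the projections adds $iw\,\eta(E_a,\xi\bar E_a)+\text{c.c.}=-2w(\Lambda,\xi)$. Without them, the right-hand side is $i(\Phi_E,[\xi,\bar\Phi_E])+\text{c.c.}$ Hence
$$\Lambda^{Ir}\xi^{Ir}=2w(\Lambda,\xi)-2i\big(\xi,[\Phi_E,\bar\Phi_E]\big). \tag{A.4}$$

Now write $\Psi=N\Lambda+\Upsilon$. Substituting (A.2)–(A.4) into (A.1) gives
$$\begin{aligned}
L={}&N(R_h+2*dQ)-8Ne^{-2\sigma}|P_{a\bar z}|^2+4iN*(\bar\varrho\wedge\varrho)+\tfrac12N(Nf-2w)^2\\
&-2\Big(\Upsilon,\;F+2i[\Phi_E,\bar\Phi_E]+(Nf-2w)\Lambda\Big)+O(\Upsilon^2).
\end{aligned}\tag{A.5}$$

On our solutions, (3.1) gives $P_{a\bar z}=0$ and $\varrho=0$. It also gives $iQ=\frac12(\partial-\bar\partial)\log\det H$, so that
$$R_h+2*dQ=-4e^{-2\sigma}\,\partial\bar\partial\big(2\sigma-\log\det H\big). \tag{A.6}$$
This vanishes by (3.3), which also gives $N=1$, $f=2w$ and $\Upsilon=0$. Finally, (3.2) says that $F=-2i[\Phi_E,\bar\Phi_E]$.

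The term $(R_h+2*dQ)\,\mathrm{vol}_h$ is locally exact. What remains of (A.5), including $(N-1)(R_h+2*dQ)$, is a sum of products of two factors that both vanish on the solution. The first variation therefore vanishes.

## Appendix B. Supersymmetry

In mostly-plus signature, the Killing spinor equations of [8] take the form
$$D_\mu\epsilon=\tfrac12w\,\gamma_\mu\epsilon,\qquad \big(\gamma^\mu P^{Ir}_\mu+w^{Ir}\big)\Gamma^I\epsilon=0. \tag{B.1}$$
The derivative includes the composite connection $\frac14\eta(e_I,De_J)\Gamma^{IJ}$. The spinor has eight real components and obeys $\Gamma^{12}\epsilon=\Gamma^{34}\epsilon$.

We take $\gamma^0=\gamma_{12}$. This sign is tied to the sign of the Chern-Simons term. It is the one for which the $(1,m,n)$ superstrata are supersymmetric, as shown in [8].

### B.1 The Killing spinors

For $N=1$ and $e^0=dt+k$, the spinor derivative is
$$\nabla=d+\tfrac12\omega_h\gamma_{12}+\tfrac14f\,(e^1\gamma_1+e^2\gamma_2-e^0\gamma_0),\qquad *d\omega_h=\tfrac12R_h .$$
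On our solutions the composite connection is $(\frac12Q-we^0)\Gamma^{12}$.

Impose $\gamma_{12}\epsilon=\Gamma^{12}\epsilon$. The first equation in (B.1) becomes
$$d\epsilon+\tfrac12(\omega_h+Q)\gamma_{12}\epsilon+\tfrac14(f-2w)(e^i\gamma_i-e^0\gamma_0)\epsilon=0. \tag{B.2}$$
This is integrable, because $f=2w$ and (A.6) vanishes.

The second equation in (B.1) becomes
$$\Big[(\gamma_{12}P_0^{Ir}+w^{Ir})+\gamma^1(P_1^{Ir}+\gamma_{12}P_2^{Ir})\Big]\Gamma^I\epsilon=0. \tag{B.3}$$
The eight spinors $\Gamma^I\epsilon$ and $\gamma^1\Gamma^I\epsilon$ are linearly independent. By (A.2), equation (B.3) is therefore equivalent to $P_0^{Ir}=\Lambda^{Ir}$ and $P_{a\bar z}=0$, and both hold. So four supersymmetries are preserved.

### B.2 Completeness

Regard $\epsilon$ as a pair of quaternions $(\epsilon_1,\epsilon_2)$. Its bilinears are a vector $\mathcal K$, given by $\mathrm{Re}(\epsilon_\alpha\bar\epsilon_\beta)$, and an $SU(2)$ triplet $J=\mathrm{Im}(\epsilon_1\bar\epsilon_2)$. They obey $\mathcal K^2=-|J|^2$ after normalization.

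The first equation in (B.1) implies that $\mathcal K$ is Killing and that $DJ=0$. If $\mathcal K$ is timelike, we may therefore set $\mathcal K=\partial_t$ and $N=1$. In frames adapted to $\mathcal K$ and $J$ one has $\gamma_{12}\epsilon=\Gamma^{12}\epsilon$, and $DJ=0$ becomes $\varrho=0$. Equation (B.3) then gives $P_0^{Ir}=\Lambda^{Ir}$ and $P_{a\bar z}=0$.

Choose the gauge $\hat{\mathcal A}_t=\Lambda$. In this gauge the plane and $J$ are independent of $t$.

Let $\mathcal F$ be the curvature of $\hat{\mathcal A}$. The spatial components of the gauge-field equation are
$$(\xi,\mathcal F_{02})=\xi^{Ir}P_1^{Ir},\qquad (\xi,\mathcal F_{01})=-\xi^{Ir}P_2^{Ir}.$$
Differentiating $(\xi,\Lambda)=-\eta(e_1,\xi e_2)-\eta(e_3,\xi e_4)$, and using $P_{a\bar z}=\varrho=0$, shows that these say $\mathcal F_{0i}=-D_i\Lambda$. Hence $\partial_t\hat{\mathcal A}=0$, and the configuration is of the form considered in Appendix A.

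Projecting (B.2) onto the two eigenspaces of $\gamma_{12}\Gamma^{12}$ gives $f=2w$ and the vanishing of $R_h+2*dQ$. Since $P_{a\bar z}=\varrho=0$, the span of the $E_a$ has a local frame $Z_a$ that satisfies (3.1). By (A.6), a holomorphic rescaling of this frame sets $e^{2\sigma}=\det H$. Finally, varying $\Upsilon$ in (A.5) gives (3.2).

## Appendix C. Existence, regularity and CTC analysis

### C.1 Solving the matrix equation

Set $G=\Gamma/\rho$ and $\Gamma=(1+u)\mathbb 1+v$, with $u$ real and $v$ traceless Hermitian. Invert $\mathbb G$ by its Schur complement, and use $\partial\bar\partial\log\lambda=\lambda^2$. The $s^0$ part of (3.6) becomes
$$\big(\partial\bar\partial-2\rho^{-2}\big)u\;\mathbb 1+\partial\bar\partial v=\mathcal N, \tag{C.1}$$
where
$$\begin{aligned}
\mathcal N={}&\partial\Gamma\,\Gamma^{-1}\bar\partial\Gamma+\rho^{-2}\big[(u^2+\det v)\Gamma+2u(u\mathbb 1+v)\big]\\
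&+\beta\big(\bar\Gamma-\rho^2\bar S\Gamma^{-1}S\big)^{-1}\beta^\dagger-S\,\mathrm{adj}(\bar\Gamma)\,\bar S,\\
\beta={}&\rho T-(\bar z+\rho\,\partial\Gamma\,\Gamma^{-1})S .
\end{aligned}$$

Let $\mathcal B$ be the Banach space of $C^1$ pairs $(u,v)$ with norm
$$\sup\big(\rho^{-3/2}|u|+\rho^{-1/2}|\nabla u|+\rho^{-1}|v|+|\nabla v|\big).$$
Near the origin, $\mathcal N$ is an analytic function of $u/\rho$, $v/\rho$, $\nabla u$, $\nabla v$, $S$ and $T$, uniformly in $z$. It vanishes to second order there. It therefore defines an analytic map from a neighbourhood of the origin in $\mathcal B\times\{(S,T)\}$ to bounded continuous functions. Here the holomorphic pairs $(S,T)$ with $T+T^T=S'$ carry the supremum norm.

The two operators in (C.1) obey the maximum principle, and have the barriers
$$(\partial\bar\partial-2\rho^{-2})\rho^{3/2}=-\tfrac54\rho^{-1/2}-\tfrac94\rho^{1/2}\le-1,\qquad \partial\bar\partial\rho=-1 .$$
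For a source bounded by one, exhausting the disc by smaller discs gives solutions with $|u|\le\rho^{3/2}$ and $|v|\le C\rho$. The interior gradient estimate for Poisson's equation [20], applied on discs of radius comparable to $\rho$, gives $|\nabla u|\le C\rho^{1/2}$ and $|\nabla v|\le C$. So the Green operator $\mathcal G$ maps bounded functions continuously into $\mathcal B$.

Apply the implicit function theorem to $(u,v)=\mathcal G\mathcal N$. It gives a unique small solution, which depends analytically on $(S,T)$ and vanishes to second order at $S=T=0$. Elliptic regularity makes it smooth in the open disc.

Define $(\dot u,\dot v)$ as its derivative in the direction (3.9). This solves the $s^1$ part of (3.6). With $\delta=\sup(|S|+|T|)$,
$$\|(u,v)\|_{\mathcal B}+\|(\dot u,\dot v)\|_{\mathcal B}\le C\delta , \tag{C.2}$$
where from now on constants may depend on $y$.

### C.2 Proof of Result 2

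The matrices $v$ and $\dot v$ are traceless, so they enter determinants only at order $\rho^2$. From (C.2) we obtain
$$\begin{gathered}
\rho H=\mathbb 1-\rho\,yy^\dagger+O(\delta\rho),\qquad \rho\,\mathbb G=\mathbb 1+O(\delta\rho),\\
\det H=\det(\lambda\mathbb 1-yy^\dagger)+O(\delta\lambda^{1/2}),\qquad \big\langle(\det\hat{\mathbb G})^{1/2}\big\rangle=\lambda^2+O(\delta\lambda^{1/2}).
\end{gathered}\tag{C.3}$$

The last error term is integrable in $r$. Integrating $dk$ radially from the origin gives a smooth one-form $k=k_0+k_1$. The correction $k_1$ is proportional to $d\psi$, has Euclidean norm $O(\delta)$, and has a continuous limit at $r=1$.

For a holomorphic function $\varphi$, put $\tau=-\mathrm{Im}\int\varphi\,dz$. The function $t+\tau$ has timelike gradient precisely when
$$|k-d\tau|^2<\det H, \tag{C.4}$$
where the norm is Euclidean. Using holomorphy to establish causality is in the spirit of [5].

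Choose $\varphi$ so that $2\,\mathrm{Re}(z\varphi)=\langle\!\langle|y|^2\rangle\!\rangle-|y|^2$ on the unit circle. This is possible because the right-hand side has zero mean. We have $k_0-d\tau=\mathrm{Im}[(\lambda\bar z+\varphi)dz]$, and
$$\lambda^2-\lambda|y|^2-|\lambda\bar z+\varphi|^2=\lambda\,\mathcal U,\qquad \mathcal U=|1-z\varphi|^2-|\varphi|^2-|y|^2. \tag{C.5}$$

On the circle, $\mathcal U=\ell>0$ and $\mathrm{Re}(z\varphi)<\frac12$. The second inequality extends to the disc, so $1-z\varphi$ has no zeros. The holomorphic vector $(\varphi,y)/(1-z\varphi)$ has norm less than one on the circle, and hence on the whole disc. So $\mathcal U\ge c>0$ on the closed disc.

By (C.5), $1-\rho|y|^2$ is then positive on the closed disc. For small $\delta$, (C.3) gives $H>0$ and $\mathbb G>0$, so all fields are smooth.

Since $\det(\lambda\mathbb 1-yy^\dagger)\ge\lambda^2-\lambda|y|^2$, we also have
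$$\det H-|k-d\tau|^2\ge\lambda\,(c-C\delta).$$
This proves (C.4) for small $\delta$.

The asymptotics (4.2) follow from (C.3) and (3.8). For the gauge field, note that $(\partial G,T)\mathbb G^{-1}=(\lambda\bar z\,\mathbb 1,0)+O(1)$. In the gauge (3.7) this gives $\mathsf a\,o_a=ik_0\,o_a+O(1)$. The $s^0$ part of $\Lambda$ acts as $\Lambda o_a=-io_a+O(\rho)$. The divergent terms therefore cancel in $\mathcal A=\mathsf a+\Lambda(dt+k)$, and $\mathcal A$ is bounded.

### C.3 Proof of Result 3

Choose $\varphi$ with $2\,\mathrm{Re}(z\varphi)=\langle\!\langle\nu\rangle\!\rangle-\nu$ on the circle, and define $\tau$ as before. Introduce the holomorphic functions
$$A_1=1-z\varphi,\qquad A_2=g'+\varphi g,\qquad \mathbf b=(\varphi,\;g-zA_2,\;y)\in\mathbb C^{2+q}.$$
Expanding both sides verifies that
$$\det H-|\partial K+\varphi|^2=\lambda\kappa\,\mathcal U,\qquad \mathcal U=|A_1|^2+|A_2|^2-|\mathbf b|^2. \tag{C.6}$$

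Define the quadratic form $\mathsf q(\mathbf b)=2b_1b_2+y\cdot y$, which obeys $|\mathsf q(\mathbf b)|\le|\mathbf b|^2$. The condition $2g'=y\cdot y$ is equivalent to
$$2A_1A_2=\mathsf q(\mathbf b). \tag{C.7}$$

On the circle,
$$\kappa\,\mathcal U=1-2\,\mathrm{Re}(z\varphi)-\nu=\ell. \tag{C.8}$$
Also $\nu\ge0$ there, because $2|g'|\le|y|^2$ and $|g|<1$.

**Suppose $\ell>0$.** Then $\mathrm{Re}(z\varphi)<\frac12$ on the circle, so $A_1$ has no zeros in the closed disc.

By (C.7), $(|A_1|-|A_2|)^2\ge\mathcal U$. So $|A_1|\ne|A_2|$ wherever $\mathcal U>0$. To see which is larger on the circle, fix a boundary point and the value of $\varphi$ there. Scale $y$ to zero, keeping $2g'=y\cdot y$, and then scale $g$ to zero. Along this path $\nu$ does not increase, so $\mathcal U$ stays positive by the first equality in (C.8). The path ends at $A_2=0$. Hence $|A_1|>|A_2|$ on the circle.

The holomorphic map $\mathbf w=\mathbf b/A_1$ therefore sends the circle into
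$$\Omega=\big\{\,|\mathsf q(\mathbf w)|<2,\quad|\mathbf w|^2<1+\tfrac14|\mathsf q(\mathbf w)|^2\,\big\}.$$
Up to a unitary transformation and a rescaling, $\Omega$ is the Lie ball, the classical bounded symmetric domain of type IV. This domain is convex [21]. By the Poisson formula, $\mathbf w$ maps the whole disc into $\Omega$, and so $\mathcal U>0$ everywhere.

Equation (C.6) now gives (C.4), and in particular $\det H>0$. Since $H_{22}=\lambda\kappa>0$, we have $H>0$. The Schwarz–Pick lemma gives $\mathbb G>0$. The solution is thus smooth and stably causal.

**Suppose $\ell<0$.** The matrix $H$ is still positive near $r=1$. On a surface of constant $t+\tau$, the coefficient of $d\psi^2$ is
$$r^2\lambda\kappa\,\mathcal U+\big(\mathrm{Im}[z(\partial K+\varphi)]\big)^2=\ell\,\lambda+O(1).$$
This is negative near the boundary, so the circles of constant $r$ there are closed timelike curves.
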